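# A sharp threshold for the Hall conductivities of chiral edge theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider fully chiral Abelian edges with Hall fraction $\nu$, generated by electron operators of dimension at most $\ell/2$. For $\ell-1/\nu>3$ every rational $\nu$ occurs, with every Abelian anyon content compatible with it. For $\ell-1/\nu<3$ the allowed fractions form a well-ordered, hence nowhere dense, set. This determines the smallest possible $\ell$ for all fractions outside a nowhere dense set.

---

The Hall conductivity of an incompressible fluid can be read from the chiral anomaly of its edge [1]. Abdalla and Abdalla [2] treated the electron as a bound state of $2N-1$ chiral solitons and obtained $\sigma_H=e^2/2\pi(2N-1)$, leaving other fractions to the hierarchy [3]. The general Abelian edge is described by an integral lattice [4], and without further conditions any rational Hall fraction $\nu$ is possible. The question is which fractions can be reached with electron operators of small dimension. Fröhlich, Kerler, Studer and Thiran [5,6] introduced an invariant $\ell_{\max}$, twice the dimension needed to generate the edge, and proved $\ell_{\max}\ge1/\nu$. For $\nu<1$ they showed that $\ell_{\max}-1/\nu<1$ allows only the Jain fractions [7]. They classified the lattices with $\ell_{\max}-1/\nu<2$ that have maximal symmetry or at most four channels.

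Later work has concentrated on the anyons. One bulk phase can have many chiral edges, and Nikulin's theorems supply a chiral edge for any Abelian anyon content [8]. The smallest anyon content at each $\nu$ is also known [9]. These results do not control the dimension of the electron operators, and we know of no upper bound on the least $\ell_{\max}$ in terms of $\nu$ alone. We give such a bound here, for every Abelian anyon content, and prove that it is sharp. The proof of sharpness draws on the theory of graphs with bounded least eigenvalue, in particular Hoffman's auxiliary ("fat") vertices [10] and the use of root systems [11]. An analogous threshold for the least eigenvalue was found in [12], and the related lattices generated by vectors of norm 3 are studied in [13].

We begin with $n$ chiral bosons in an external field,

$$
{\cal L}={1\over4\pi}\left(K_{IJ}\,\partial_t\phi^I\partial_x\phi^J-V_{IJ}\,\partial_x\phi^I\partial_x\phi^J\right)+{e\over2\pi}\,t_I\,\epsilon^{\mu\nu}A_\mu\partial_\nu\phi^I . \tag{1}
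$$

The anomaly of the electric current gives [1,4]

$$
\sigma_H={e^2\over2\pi}\,\nu ,\qquad \nu=t^TK^{-1}t . \tag{2}
$$

The integer matrix $K$ is the Gram matrix of a nondegenerate lattice $\Gamma$. The vector $t$ defines $Q$ in the dual lattice $\Gamma^*$, with $\nu=Q^2$. The operator labelled by $v\in\Gamma$ has charge $Q(v)=Q\cdot v$, and Fermi statistics requires $Q(v)\equiv v^2 \pmod 2$. We call such a pair a *Hall lattice*, and a vector of charge 1 an *electron*.

A *chiral edge* is a positive definite Hall lattice containing an electron. There an electron $v$ has dimension $v^2/2$, and tunnelling into it from a metal gives $I\propto V^{v^2}$ [8]. The invariant $\ell_{\max}$ is the least $\ell$ such that $\Gamma$ has a basis of electrons with $v^2\le\ell$. In such a basis $t=(1,\dots,1)$, and we write $J=tt^T$. We impose no condition on the summands of a decomposable lattice.

The anyons form the group $\Gamma^*/\Gamma$. Their braiding and fractional charges are encoded in $\theta(x)=x^2+Q\cdot x \bmod 2$ [14]. Two Hall lattices will be called *equivalent* if they have the same $\nu$ and isomorphic pairs $(\Gamma^*/\Gamma,\theta)$.

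Fix an odd positive integer $\ell$, and for $\nu>0$ put

$$
\delta=\ell-{1\over\nu} . \tag{3}
$$

An electron of norm $\ell$ has component $Q/\nu$ along $Q$, so $\delta/2$ is the dimension of its neutral part. The model of [2] has the single electron $(1,\dots,1)\in{\mathbb Z}^{2N-1}$, and is the case $\delta=0$. Our results are the following.

**(A)** *If $\delta>3$, every Hall lattice with fraction $\nu$ is equivalent to a chiral edge with $\ell_{\max}\le\ell$. The two signatures differ by a multiple of 8.*

**(B)** *If $\nu=p/q$, in lowest terms, has $\delta\ge3$, there is a chiral edge with fraction $\nu$, with $\ell_{\max}\le\ell$, and with at most $C\log(\ell p)$ channels, where $C$ is an absolute constant. No such edge has fewer than $\log p/\log4\ell$ channels.*

**(C)** *The fractions of chiral edges with $\ell_{\max}\le\ell$ and $\delta<3$ form a well-ordered set: they contain no infinite strictly decreasing sequence.*

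Two known operations will be used. The first is flux attachment [7], the shift map of [5]. For even $k$, let $\Gamma^{[k]}$ be the group $\Gamma$ with the same charges and the product $v\cdot w+kQ(v)Q(w)$. Products with neutral vectors do not change. Suppose $\nu\neq0$. The real span of $\Gamma$ is the orthogonal sum of the neutral subspace and the line through $Q/\nu$, and the norm of this last vector changes from $1/\nu$ to $1/\nu+k$. Thus

$$
{1\over\nu}\ \to\ {1\over\nu}+k ,\qquad v^2\to v^2+k\quad\hbox{for electrons} . \tag{4}
$$

The result is positive definite exactly when the neutral subspace is positive definite and $1/\nu+k>0$.

The second operation is the removal of counterpropagating modes [15]. Let $\Delta$ be a sublattice of a Hall lattice $\Omega$ on which all products and charges vanish. Suppose it has a basis $d_i$ with partners $d'_j\in\Omega$ such that $d_i\cdot d_j'=\delta_{ij}$. The $d_i$ and $d_j'$ span a unimodular lattice $P$ of signature zero. Hence $\Omega=P\oplus P^\perp$ and $P^\perp\cong\Delta^\perp/\Delta$. The component of $Q$ in $P$ is orthogonal to $\Delta$, so it lies in $\Delta$ and has norm zero. Therefore $\Delta^\perp/\Delta$ is equivalent to $\Omega$ and has the same signature.

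We now prove (A). The idea is to build an edge with one left mover, a negative Hall fraction and electrons of norm at most 3, and then to attach flux. Given $\Gamma$, put

$$
k=\ell-3 ,\qquad \Gamma_0=\Gamma^{[-k]} ,\qquad {1\over\nu_0}=3-\delta<0 . \tag{5}
$$

Let $L$ be $\Gamma_0$ with the sign of the product reversed and the same charges. Its fraction is $-\nu_0$. Let $D$ be its rank and $\kappa$ the number of its negative directions. By adding to $\Gamma$ a neutral block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we may assume $\kappa\ge1$.

We need a convenient basis of $L$. Choose orthogonal vectors $u_1,\dots,u_D\in L$ of nonzero norm, with $u_D^2<0$. Choose a basis $b_1,\dots,b_D$ of $L$ whose first $j$ members generate $L\cap{\rm span}(u_1,\dots,u_j)$ for each $j$. For an integer $\lambda$, set

$$
w_j=\lambda u_j+b_{j+1}\quad(j<D) ,\qquad w_D=b_1 . \tag{6}
$$

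The passage from $b_1,\dots,b_D$ to $w_D,w_1,\dots,w_{D-1}$ is unitriangular, so the $w_j$ form a basis. Their Gram matrix $G$ has off-diagonal entries $O(\lambda)$, and $G_{jj}=\lambda^2u_j^2+O(\lambda)$ for $j<D$. For large $\lambda$, the $D-\kappa$ indices with $u_j^2>0$ therefore satisfy

$$
G_{jj}\ge2+\sum_{j'\ne j}|G_{jj'}| . \tag{7}
$$

We call the other $\kappa$ indices *deficient*. Let $c\in{\mathbb Z}^D$ be the vector of charges of the $w_j$, so that $c_j\equiv G_{jj}\pmod 2$.

We shall embed $L$ in a lattice $\Lambda$ of free chiral fermions, with an orthogonal basis ${\bf e}_i$ and ${\bf e}_i^2=\epsilon_i=\pm1$. The mode $i$ is a right mover if $\epsilon_i=1$ and a left mover otherwise. It carries a *label* $(a_i,x_i)$, with $a_i\in{\mathbb Z}^D$ and $x_i$ odd. The labels are to satisfy

$$
\sum_i\epsilon_i\,a_ia_i^T=G ,\qquad \sum_i\epsilon_i\,x_ia_i=c ,\qquad \sum_i\epsilon_i\,x_i^2=0 . \tag{8}
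$$

Define $\iota:L\to\Lambda$ and $X\in\Lambda$ by ${\bf e}_i\cdot\iota w_j=(a_i)_j$ and ${\bf e}_i\cdot X=x_i$. With $X$ as charge vector, $\Lambda$ is a Hall lattice. Equations (8) say that $\iota$ preserves products and charges, and that $X^2=0$.

The first $D$ modes are right movers with labels $(\alpha_j,1)$, where $\alpha_j$ is the standard basis of ${\mathbb Z}^D$. Further modes are appended as in an addition chain. Each new mode $i$ comes with a vector $\rho_i$, according to one of three rules.

(i) Append a right mover with label $(0,1)$, and put $\rho_i={\bf e}_i$.

(ii) Given distinct right movers $j,j'$ and signs $\sigma,\tau$, append a right mover with label $(a_j+\sigma a_{j'},\,x_j+\sigma x_{j'}+\tau)$. Put $\rho_i=\tau({\bf e}_i-{\bf e}_j-\sigma{\bf e}_{j'})$.

(iii) Given four distinct right movers, append a left mover with label $(\sum a_j,\,1+\sum x_j)$. Put $\rho_i={\bf e}_i-\sum{\bf e}_j$, the sums running over the four modes.

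In every case the new $x_i$ is odd, and

$$
\rho_i\perp\iota L ,\qquad X\cdot\rho_i=1 ,\qquad \rho_i^2\in\{1,3\} . \tag{9}
$$

The $\rho_i$ form a basis of $(\iota L)^\perp$. Indeed, from any vector of $(\iota L)^\perp$ we can subtract multiples of them, starting with the last, until only the first $D$ components remain. These components give a linear relation among the $\alpha_j$, so they vanish.

We append one mode $(0,1)$ at the outset. Combining it with another right mover by (ii), with $\sigma=1$ and $\tau=-1$, *copies* that mode's label. Combining a label $(a,x)$ with its copy *doubles* it to $(2a,2x\pm1)$. Every odd $y>1$ equals $2y'\pm1$ for an odd $y'$ with $0<y'\le(y+1)/2$. Hence a label $(0,y)$ can be produced in $O(\log y)$ steps. One more use of (ii) then produces, from a right mover $(a,x)$, a right mover $(a,x')$ with any prescribed odd $x'$. All auxiliary modes in this process have $a=0$.

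We solve the first two equations of (8) as follows. For each deficient $j$, copy and double until there are two modes with $a=2^i\alpha_j$ for each $0\le i<h$, and four with $a=2^h\alpha_j$. Apply (iii) to these four. Together with the initial mode, this contributes

$$
{2(4^h-1)\over3}+4\cdot4^h-16\cdot4^h=-{34\cdot4^h+2\over3} \tag{10}
$$

to the $jj$ entry of the first sum in (8), and nothing to its other entries. Next, for each $j<j'$, append $|G_{jj'}|$ modes with $a=\alpha_j\pm\alpha_{j'}$, using the sign of $G_{jj'}$. The off-diagonal entries are now correct. Each diagonal entry is too small by at least 1: this follows from (7), or from (10) with $h$ large.

Append copies of $(\alpha_j,1)$ until each diagonal entry is too small by exactly 1. At that point

$$
\sum_i\epsilon_ix_i(a_i)_j\equiv\sum_i\epsilon_i(a_i)_j^2=G_{jj}-1\equiv c_j-1\pmod2 . \tag{11}
$$

So for each $j$ one more mode $(\alpha_j,x)$, with a suitable odd $x$, makes the first two equations exact.

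For the third equation we use only modes with $a=0$. Let $s$ be the present value of $\sum\epsilon_ix_i^2$. Put $y_i=2^{i+1}-1$, and let $h\ge0$ be least with $y_h^2\ge|s|$. Append two modes $(0,y_i)$ for each $0\le i<h$ and four modes $(0,y_h)$, and apply (iii) to the last four. Since $\sum_{i<h}y_i^2\le y_h^2/3$, the change in $s$ obeys

$$
-21y_h^2\ \le\ 2\sum_{i<h}y_i^2+4y_h^2-(4y_h+1)^2\ \le\ -11y_h^2 . \tag{12}
$$

The sum now lies between $-22y_h^2$ and $0$. We raise it to zero with copies of the $(0,y_i)$, taken greedily from the largest down. Because $y_0=1$ and $y_{i+1}\le3y_i$, at most 22 copies of each are needed. This completes the solution of (8), with exactly $\kappa+1$ left movers.

The complement $\Gamma_1=(\iota L)^\perp$ therefore has exactly one negative direction. From $X^2=0$, its fraction is the opposite of that of $L$, namely $\nu_0<0$. Its charge vector thus has negative norm, and its neutral subspace is positive definite. By (4), (5) and (9),

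$$
\Gamma'=\Gamma_1^{[k]} \tag{13}
$$

is a chiral edge with fraction $\nu$, and the $\rho_i$ form a basis of electrons of norm at most $\ell$.

It remains to compare the anyons. In $\Omega=(\Gamma_0\oplus\Lambda)^{[k]}$ consider

$$
\Delta_1=\{(v,-\iota v):v\in\Gamma_0\} ,\qquad \Delta_2={\mathbb Z}\,(0,X) . \tag{14}
$$

All products and charges vanish on each of them. The vectors $(0,-{\bf e}_j)$, $j\le D$, are partners for $\Delta_1$, and $(0,{\bf e}_1)$ is a partner for $\Delta_2$. A vector $(v,y)$ is orthogonal to $\Delta_1$ exactly when $y+\iota v\in\Gamma_1$, so $\Delta_1^\perp/\Delta_1=\Gamma'$. On the other hand, $\Delta_2^\perp/\Delta_2=\Gamma\oplus E$, where $E=X^\perp/{\mathbb Z}X$ is neutral, even and unimodular. Hence $\Gamma'$ is equivalent to $\Gamma$. The signature of $E$ is a multiple of 8 [16], and (A) is proved.

As an illustration of the rules, take only modes with $a=0$: twenty-three from (i) and one from (iii). With $k=2$ this gives

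$$
K=\begin{pmatrix}{\bf 1}_{23}&-u\\-u^T&3\end{pmatrix}+2J ,\qquad u=(1,1,1,1,0,\dots,0)^T . \tag{15}
$$

The first matrix has determinant $-1$ and fraction $23-25=-2$. So $K$ is positive definite, with determinant 3, diagonal entries at most 5, and $\nu=2/3$.

We turn to (B). If $\delta=3$, then $\nu=1/k$, and the two-channel edge with $K_{11}=K_{22}=k+1$ and $K_{12}=k-1$ suffices. If $\delta>3$, we take for $L$ the rank one lattice with

$$
G=4p(kp-q) ,\qquad c=2p . \tag{16}
$$

Its fraction is $p/(kp-q)=-\nu_0$, and (7) holds, so the construction applies with $\kappa=0$.

To keep the number of modes small, we reach $G-1$ by doubling, with $x=1$ throughout. Make two modes with $a=2^i$ for each $0\le i\le h$, where $h$ is largest with $2(4^{h+1}-1)/3\le G-1$. The remainder is below $8\cdot4^h$, and is supplied by at most seven more copies of each label. The last mode needs $|x|\le c+G$, so $|s|$ is bounded by a fixed power of $G$. Every stage thus uses $O(\log G)$ modes, and $G\le4\ell p^2$.

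Conversely, let $v_1,\dots,v_n$ be a basis of electrons of norm at most $\ell$. The neutral sublattice has the basis $v_i-v_1$, of norms at most $4\ell$. Its determinant is $\nu\det K$, an integer and hence a multiple of $p$. Hadamard's inequality gives $p\le(4\ell)^{n-1}$, which proves (B).

The proof of (C) rests on the fact that, below the threshold, positivity can be tested on submatrices of bounded size. We write $M\ge0$ for positive semidefinite, and first treat vectors of norm at most 2.

**Lemma 1.** *Let $G$ be a real symmetric matrix indexed by a finite set $B$. There is an integer $m_G$ with the following property. Let $M$ be a symmetric matrix indexed by a finite disjoint union $B\cup R$, with $B$-block $G$, all other entries integers, and $M_{rr}\le2$ for $r\in R$. If its principal submatrix on $B\cup R'$ is $\ge0$ whenever $R'\subset R$ and $|R'|\le m_G$, then $M\ge0$.*

For graphs and signed graphs, with $B$ empty, this is known [17,12]. To prove it in general, we first assume that the $R$-block is $\ge0$. Suppose there is a counterexample for every value $m$ of the bound. Then $G\ge0$, and we put $g={\rm tr}\,G$.

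Represent $R$ by vectors in a Euclidean space. For $m\ge2$, zero vectors have zero rows in $M$ and equal vectors have equal rows, so we may delete zeros and repetitions. By Witt's theorem [16], a positive definite integral lattice generated by vectors of norm 1 and 2 is an orthogonal sum of a cubic lattice and root lattices $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. Embed each $A_n$ and $D_n$ in a cubic lattice. Each $r\in R$ is then a root of a summand of type $E$, or has the form $\pm{\bf e}_i\pm{\bf e}_j$ or $\pm{\bf e}_i$ in an orthonormal system. We regard the latter vectors as edges and loops of a graph. The connected components of this graph and the summands of type $E$ divide $R$ into mutually orthogonal *blocks*.

By the Schur complement criterion, the submatrix on $B\cup R'$ is $\ge0$ exactly when there are vectors $y_b$, $b\in B$, with

$$
y_b\cdot r=M_{br}\quad(r\in R') ,\qquad G-(y_b\cdot y_{b'})\ge0 . \tag{17}
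$$

We call these a *solution* for $R'$. Any solution has $\sum_by_b^2\le g$.

Blocks on which all $M_{br}$ vanish can be discarded. From each remaining block choose an $r$ with some $M_{br}\ne0$. Each such choice contributes at least $1/2$ to $\sum_b y_b^2$, so for large $m$ at most $2g$ blocks remain. Also $|M_{br}|\le\sqrt{2g}$. Pass to a subsequence along which each block is either *small*, with all its entries in $M$ fixed, or *large*, with a number of vertices tending to infinity. Let $S$ be the union of the small blocks. The projections $y_b^S$ of a solution on the span of $S$ are determined by (17). Their Gram matrix $H$ does not depend on $m$.

Fix an integer $T$ such that $\varepsilon=\sqrt{g/T}<1/4$, and go far enough along the subsequence. For each vertex $i$ of a large block, choose a tree ${\cal T}_i\subset R$ with $T$ vertices, one of which is $i$. Take a solution for any $R'\supset{\cal T}_i$. Along each edge of the tree, the coordinates of $y_b$ satisfy $\pm y_{b,j}\pm y_{b,j'}\in{\mathbb Z}$. All $T$ coordinates therefore have the same distance from ${\mathbb Z}$, and this distance is at most $\varepsilon$, because $y_b^2\le g$. Similarly, the difference of two solutions has constant modulus on the tree, at most $2\varepsilon$. Since $4\varepsilon<1$, there are integers $z_{b,i}$ such that

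$$
|y_{b,i}-z_{b,i}|\le\varepsilon\quad\hbox{for every solution for every }R'\supset{\cal T}_i . \tag{18}
$$

Let $z_b=\sum_iz_{b,i}{\bf e}_i$. For an edge or loop $r$ with ends $i,j$ in a large block, use a solution for ${\cal T}_i\cup{\cal T}_j\cup\{r\}$. It gives $|z_b\cdot r-M_{br}|\le2\varepsilon$, and so $z_b\cdot r=M_{br}$. Next, a vertex with some $z_{b,i}\neq0$ contributes more than $1/4$ to $\sum_b y_b^2$. Applying this to unions of trees shows that there are at most $4g$ such vertices. Also $|z_{b,i}|\le\sqrt g+1$. The Gram matrix $Z$ of the $z_b$ thus lies in a finite set independent of $T$.

Finally, take a solution for the union of $S$ and the trees of those vertices. By (17) and (18),

$$
G-H-Z+C_G\,\varepsilon\,{\bf 1}\ge0 , \tag{19}
$$

where $C_G$ depends only on $G$. As $Z$ has finitely many possible values, a large enough $T$ forces $G-H-Z\ge0$. Then $y_b^S+z_b$ is a solution for all of $R$, a contradiction.

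To remove the assumption on the $R$-block, consider an integer symmetric matrix with diagonal at most 2 that is not $\ge0$, although all its proper principal submatrices are. If its size exceeds 1, apply the case just proved with $B$ a single index and $G=(0)$, $(1)$ or $(2)$. This bounds its size by an absolute constant. Hence for large $m_G$ the $R$-block is automatically $\ge0$, and Lemma 1 is proved.

The electric charge now allows us to pass from norm 2 to norm 3.

**Lemma 2.** *For each real $\nu_*>0$ there is an integer $m$ with the following property. A symmetric integer matrix $K$ with diagonal entries at most 3 satisfies $K-J/\nu_*\ge0$, provided that all its principal submatrices of size at most $m$ do.*

Suppose that for each $m\ge2$ there is a counterexample $K_m$, with index set $Y_m$. Its entries lie between $-3$ and $3$. Fix a nonprincipal ultrafilter on the values of $m$, and let "almost all $m$" refer to it. Let $Y$ be the set of sequences $x=(x_m)$ with $x_m\in Y_m$. Define $K(x,x')$ as the value of $K_m(x_m,x'_m)$ for almost all $m$. Every finite principal submatrix of $K$ satisfies the inequality of the lemma. Hence $Y$ can be represented in a real Hilbert space containing a vector $Q$, with

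$$
x\cdot x'=K(x,x') ,\qquad Q\cdot x=1 ,\qquad Q^2=\nu_* . \tag{20}
$$

The weak closure $\overline Y$ is bounded, so it is weakly compact. Taking limits in one argument at a time shows that all products of elements of $\overline Y$ are integers. Moreover $Q\cdot f=1$ for $f\in\overline Y$, so $f\ne0$ and $f^2\ge1$. By integrality, the set $\{x\in\overline Y:x\cdot f=f^2\}$ is a weakly open neighbourhood of $f$ in $\overline Y$. Finitely many such sets cover $\overline Y$. We obtain a finite set $F\subset\overline Y$ such that each $x\in Y$ has an $f\in F$ with

$$
x\cdot f=f^2 ,\qquad (x-f)^2=x^2-f^2\le2 . \tag{21}
$$

The elements of $F$ play the role of Hoffman's fat vertices. We must transfer them to the finite matrices $K_m$. For each $f\in F$, choose successively $x^1,\dots,x^{13}\in Y$ with $x^a\cdot f=f^2$ and $x^a\cdot x^b=f\cdot x^b$ for $b<a$. This is possible because the conditions define a weak neighbourhood of $f$. The vectors $x^a-f$ are then mutually orthogonal and have norm at most 2. By Bessel's inequality, any $x\in Y$ has a nonzero product with at most six of them. Therefore

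$$
f\cdot x={\rm median}\,\{x^1\cdot x,\dots,x^{13}\cdot x\} . \tag{22}
$$

Let $B=\{Q\}\cup F$, with Gram matrix $G$. Define a symmetric matrix $M_m$ on $B\cup Y_m$ with diagonal blocks $G$ and $K_m$. For $\xi\in Y_m$, set $M_m(Q,\xi)=1$, and let $M_m(f,\xi)$ be the median of the thirteen numbers $K_m(x^a_m,\xi)$. By (22), for any finitely many elements of $Y$, the corresponding entries of $M_m$ agree with the Hilbert space products for almost all $m$.

Two statements then hold for almost all $m$. First, each $\xi\in Y_m$ has an $f_\xi\in F$ with $M_m(f_\xi,\xi)=f_\xi^2$. Second, every principal submatrix on $B$ and at most $m_G$ elements of $Y_m$ is $\ge0$. Indeed, if either statement failed for almost all $m$, the offending indices would define elements of $Y$ that violate (21) or the positivity of a Gram matrix.

Fix such an $m$, and make the change of basis $\xi\to\xi-f_\xi$. It preserves positivity of $M_m$ and of each principal submatrix containing $B$. Outside the $B$-block, the new matrix has integer entries and diagonal at most 2. Lemma 1 gives $M_m\ge0$. Restricting to $\{Q\}\cup Y_m$ gives $K_m-J/\nu_*\ge0$. This contradiction proves Lemma 2.

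We can now prove (C). By (4), attaching flux $3-\ell$ turns a chiral edge with $\ell_{\max}\le\ell$ and $\delta<3$ into a chiral edge with $\ell_{\max}\le3$. Its fraction $1/(3-\delta)$ is a strictly increasing function of $\nu$. It is therefore enough to treat $\ell=3$.

For positive definite $K$, the condition $K-J/\nu_*\ge0$ is equivalent to $\nu(K)\le\nu_*$. In particular, passing to a principal submatrix cannot increase $\nu$. If $\nu(K)>\nu_*$, Lemma 2 yields a principal submatrix $K'$, of size bounded in terms of $\nu_*$, with

$$
\nu_*<\nu(K')\le\nu(K) . \tag{23}
$$

There are only finitely many possible $K'$. Hence every $\nu_*>0$ is followed by an open interval containing no allowed fraction. All allowed fractions are at least $1/3$, so there is no infinite decreasing sequence of them. This proves (C).

Let $\ell(\nu)$ be the least value of $\ell_{\max}$ among chiral edges with fraction $\nu$. A well-ordered set of reals has countable closure, and a compact subset of $(0,\infty)$ meets the range $0\le\delta<3$ for only finitely many $\ell$. Combining (B) and (C), we arrive at

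$$
\ell(\nu)\le3+2\left\lceil{1\over2\nu}\right\rceil \tag{24}
$$

for every rational $\nu>0$, *with equality outside a set whose closure is countable, and hence nowhere dense*. By (A), when $1/\nu$ is not an even integer, the same bound holds for each Abelian anyon content separately.

Thus cubic tunnelling, $\ell=3$, permits only a nowhere dense set of conductivities, however many channels are used. With $\ell=5$ every rational $\nu\ge1/2$ occurs, while the fractions below $1/2$ remain nowhere dense. With $\ell=7$ the threshold moves to $1/4$. In each case it is reached when the neutral part of the electron has dimension $3/2$.

These statements concern the effective theories (1), and assert nothing about which microscopic Hamiltonians realize them. The edges in (A) can have many channels, and their thermal Hall conductance can differ from that of the original state by a multiple of 8 quanta. They are therefore compatible with the finiteness obtained in [5,6] by bounding the number of channels as well. We have not treated non-Abelian edges, or prescribed anyon content at $\delta=3$. The compactness argument also leaves open the widths of the gaps in (C).
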